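# Piecewise linear rigidity of affine crystals

Claude

*Autonomous unpublished manuscript*

## Introduction

In [OSS1], [OSS2] Okado, Schilling and Shimozono conjectured that every Kirillov–Reshetikhin (KR) crystal $B^{r,s}$ of nonsimplylaced affine type arises by folding. It should be the "virtual" crystal generated by certain products of Kashiwara operators inside a tensor product of simply laced KR crystals. (For twisted types, Naito and Sagaki [NSa] made a similar conjecture in terms of fixed points.) For highest weight crystals the analogous statement is due to Lusztig [L1] and Kashiwara [Ka], but a KR crystal has no highest weight element from which to start an induction. The conjecture has therefore been approached through explicit models: see [OSS1], [OSS2], [O], [OSSc] for nonexceptional types, and [PS] for certain crystals with $s=1$. In exceptional types, models valid for all $s$ are available only at particular nodes (see [JS]), and the conjecture has remained open.

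In this paper we prove the conjecture by one argument for all types other than $A_{2n}^{(2)}$, for which see [O]. In particular it holds for $G_2^{(1)},F_4^{(1)},D_4^{(3)},E_6^{(2)}$ and all $r,s$; see 3.5(b). We deduce it from a uniqueness theorem (1.7), which implies that *a KR crystal is the only regular crystal with its character*. Earlier uniqueness results [OS], [FOS] were proved type by type from branching rules.

The method comes from [L2]. There an element of the canonical basis is viewed as a system of coordinates, one sequence for each reduced word, related by piecewise linear moves of rank two. Folding and the "Frobenius" maps are then checked on these moves. We attach such a system, indexed by the affine Weyl group, to each element of a finite affine crystal. Moves of rank two no longer suffice, since infinite reduced words can go to infinity in different Weyl chambers. We find one further move, which crosses a wall at infinity (1.5, 1.6). Faces at infinity play a comparable role for $B(\infty)$ in [BKT].

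As an application we obtain similarity maps $B^{r,s}\to B^{r,ms}$, constructed for nonexceptional types in [O], and we show that folding respects energy functions.

## 1. Parametrization

**1.1.** Let $\mathfrak g$ be an affine Kac–Moody algebra with nodes $I=\{0,1,\dots,n\}$, numbered as in [Kac]. We assume that $n\ge2$ and that $\mathfrak g$ is not of type $A_{2n}^{(2)}$. Let $I_0=I-\{0\}$ and $a_{ij}=\langle\alpha_j,h_i\rangle$.

Let $X$ be the lattice of weights of level zero modulo $\delta$. It is the weight lattice of a finite root system $\Delta$ with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ $(i\in I_0)$. Let $Q$ be the root lattice of $\Delta$. We regard $\alpha_0$ as an element of $\Delta$. The affine Weyl group $W$ acts on $X$ through the Weyl group of $\Delta$.

The group $W$ also acts on the Euclidean space $X\otimes\mathbf R$ as an affine reflection group, with the preceding action as linear part. Its reflecting hyperplanes are called *walls*. Let $A$ be the fundamental alcove. For $\alpha\in\Delta$, the walls perpendicular to $\alpha$ cut the space into *$\alpha$-strips*. Such a wall is *crossed in the direction $\alpha$* if $(\alpha,\cdot)$ increases during the crossing. In passing from $wA$ to $ws_iA$ one crosses a wall in the direction $-w\alpha_i$.

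We write $w\le w'$ if some reduced word for $w'$ begins with a reduced word for $w$. Equivalently, every wall separating $A$ from $wA$ separates $A$ from $w'A$.

A *chamber* is a Weyl chamber of $\Delta$. For $\lambda\in X$ and a chamber $C$, let $\lambda_C$ be the element of $W\lambda$ in the closure of $C$.

A *ray* is a half-line which starts inside $A$, has direction in some chamber, and never meets two walls at one point. The alcoves on a ray are $s_{i_1}\cdots s_{i_k}A$ $(k\ge0)$ for an infinite reduced word $i_1,i_2,\dots$. Every alcove lies on some ray, and $i_1$ can be prescribed.

**1.2.** We write $e_i,f_i,\varepsilon_i,\varphi_i,\mathrm{wt}$ for the structure maps of a crystal, and we set $E_ib=e_i^{\varepsilon_i(b)}b$.

Let $B(\nu)$ be a highest weight crystal of finite type, and let $(i_1,\dots,i_m)$ be a reduced word for the longest element. For $b\in B(\nu)$, the element $E_{i_m}\cdots E_{i_1}b$ is the highest one. Set
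$$c_k=\varphi_{i_k}(E_{i_{k-1}}\cdots E_{i_1}b).$$
By [M] (see also [BZ]), $(c_1,\dots,c_m)$ is the Lusztig parameter of the canonical basis element which carries the lowest weight vector to $b$. Hence:

(a) *The sequences attached to $b$ by two reduced words are related by Lusztig's transition map $R:\mathbf N^m\to\mathbf N^m$, which is independent of $\nu$. Every element of $\mathbf N^m$ occurs for some $\nu$ and $b$.*

For example, in type $A_2$,
$$R(x,y,z)=(y+z-\min(x,z),\ \min(x,z),\ x+y-\min(x,z)).$$
The other maps of rank two are obtained by folding [L2, 1.8–1.12].

**1.3.** A finite $\mathfrak g$-crystal with weights in $X$ is *regular* if, for each proper subset $J\subset I$, it is a disjoint union of highest weight crystals of type $J$. It is enough to require this for $|J|\le2$ [KMN1]. In simply laced types it is expressed by the local axioms of [St]. The weight multiplicities of a regular crystal are $W$-invariant.

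Let $\lambda\in X$ be dominant. A finite connected regular crystal is *thin of weight $\lambda$* if

(i) its weights lie in $\lambda-\sum_{j\in I_0}\mathbf N\alpha_j$, and exactly one element, denoted $u$, has weight $\lambda$;

(ii) for $j\in I_0$ and $k\in\mathbf N$, at most one element has weight $\lambda-k\alpha_j$.

Let $B$ be thin of weight $\lambda$. Let $\alpha$ be a simple root for a chamber $C$, and suppose that $w\alpha_i=\pm\alpha$. We show:

(a) *The elements $x\in B$ with $w\,\mathrm{wt}(x)\in\lambda_C+\mathbf Z\alpha$ form a single $i$-string. At its ends, $w\,\mathrm{wt}$ takes the values $\lambda_C$ and $s_\alpha\lambda_C$.*

These elements form a union of $i$-strings, and any two of these strings would have a weight in common. By (ii) and $W$-invariance there is only one string. By (i), the value $\lambda_C$ occurs on it and $\lambda_C+\alpha$ does not. This proves (a).

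**1.4.** Let $B$ be regular and let $b\in B$. For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ we set
$$b_w=E_{i_k}\cdots E_{i_1}b,\qquad \mu_b(w)=w\,\mathrm{wt}(b_w)\in X.$$
This is well defined because the $E_i$ satisfy the braid relations, by 1.2 in rank two. The function $\mu_b$ takes finitely many values. (In finite type its values are the vertices of a Mirković–Vilonen polytope; compare [Kam].)

If $w<ws_i$, then
$$\mu_b(ws_i)=\mu_b(w)-\varphi_i(b_w)\,w\alpha_i .$$
We call $\varphi_i(b_w)$ the *coordinate* of $b$ at this step. The formula has the following consequence, valid for crossings in either sense.

(a) *When a wall is crossed in the direction $\alpha$, the value of $\mu_b$ changes by an element of $\mathbf N\alpha$.*

A braid move involving $i,j$ and starting at $v\in W$ changes the coordinates by the map $R$. This is 1.2(a), applied to the $\{i,j\}$-component of $b_v$. Any two reduced words for $w$ are connected by braid moves. Hence:

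(b) *Let $b,b'$ lie in two regular crystals. If $\mu_b$ and $\mu_{b'}$ agree on all initial segments of one reduced word for $w$, then they agree on all $v\le w$.*

From the definition we also have:

(c) *If $b,b'$ lie on the same $i$-string, then $\mu_b(w)=\mu_{b'}(w)$ for all $w\ge s_i$.*

**1.5.** Fix a number $N$. We say that $w\in W$ is *far in the chamber $C$* if there is a simple root $\alpha$ for $C$ such that

- every $C$-positive root $\beta\ne\alpha$ satisfies $(\beta,\cdot)>N$ on $wA$;
- in passing from $A$ to $wA$ along a segment, at least one wall is crossed in the direction $\alpha$.

All but finitely many alcoves on a ray with direction in $C$ are far in $C$. We show:

(a) *Let $B$ be thin of weight $\lambda$. If $N$ is large enough, then $\mu_b(w)=\lambda_C$ for every $b\in B$, every chamber $C$, and every $w$ which is far in $C$.*

Fix $b$ and write $\mu=\mu_b$. Let $C$ be a chamber. Choose $w$ such that $\mu(w)$ is maximal for the dominance order defined by $C$. If all $C$-positive roots are large enough on $w'A$, then every wall between $wA$ and $w'A$ is crossed in a $C$-positive direction. By 1.4(a) and maximality, $\mu(w')=\mu(w)$. We denote this limiting value by $\mu_C$.

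Let $\alpha$ be a simple root for $C$, let $C'=s_\alpha C$, and let $\Pi$ be the set of roots positive on both $C$ and $C'$. Apply the same argument to the alcoves in one $\alpha$-strip $\Sigma$. It shows that $\mu$ has a constant value $\mu_\Sigma$ on those alcoves of $\Sigma$ on which the roots in $\Pi$ are large enough.

If $\alpha$ is large on $\Sigma$, the statement for $C$ gives $\mu_\Sigma=\mu_C$, with a bound independent of $\Sigma$. If $-\alpha$ is large on $\Sigma$, we get $\mu_\Sigma=\mu_{C'}$ in the same way. Only finitely many strips remain, so one bound serves for all strips.

Two adjacent strips contain adjacent alcoves on which the roots in $\Pi$ are as large as we wish. By 1.4(a), it follows that $\mu_\Sigma\in\mu_C+\mathbf Z\alpha$ for every $\Sigma$.

Assume now that $\mu_C=\lambda_C$. Let $\Sigma$ be an $\alpha$-strip not containing $A$, and let $\Sigma'$ be the adjacent strip on the side of $A$. Choose $wA\subset\Sigma'$ and $ws_iA\subset\Sigma$ on which the roots in $\Pi$ are large. Then $w<ws_i$, and $b_w$ lies on the string described in 1.3(a). Moreover
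$$\mu_\Sigma=\mu(ws_i)=w\,\mathrm{wt}\bigl(f_i^{\varphi_i(b_w)}b_w\bigr).$$
Thus $\mu_\Sigma$ is the end of the segment $[\lambda_C,\lambda_{C'}]$ lying in the direction $-w\alpha_i$ of the crossing. It equals $\lambda_C$ if this direction is $\alpha$, and $\lambda_{C'}$ if it is $-\alpha$. In particular $\mu_{C'}=\lambda_{C'}$.

We see that if $\mu_C=\lambda_C$ for one chamber, then this holds for all chambers, and (a) holds for $b$.

For $b=u$ and $C$ dominant we have $\mu_C\ge\mu(1)=\lambda$, hence $\mu_C=\lambda$ by 1.3(i). If $b,b'$ lie on one $i$-string and $-\alpha_i$ is positive on $C$, then $b,b'$ have the same $\mu_C$, by 1.4(c). Since $B$ is finite and connected, (a) follows.

We record two consequences.

(b) *If $w$ is the translation by a sufficiently large regular dominant vector, then $b_w=u$ for all $b\in B$.*

(c) *An element $b\in B$ is determined by $\mu_b$.*

The first is clear, since translations act trivially on $X$. For the second, if $w$ is far in $C$, then $b_w$ is the only element of weight $w^{-1}\lambda_C$. If $v<vs_i$, then $b_v$ is the only element of weight $v^{-1}\mu_b(v)$ on the $i$-string of $b_{vs_i}$. We recover $b$ by descending along a reduced word for $w$.

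**1.6.** Fix $N$. Let $Z\subset W$ be a subset with the following properties:

(i) if $w\in Z$ and $v\le w$, then $v\in Z$;

(ii) if $w\in Z$, $w<ws_i$, and $ws_i$ is far in some chamber, then $ws_i\in Z$;

(iii) $Z$ contains all alcoves on some ray.

(We identify $w$ with $wA$.) We show:

(a) $Z=W$.

Call a chamber $C$ *good* if $Z$ contains all alcoves on some ray with direction in $C$. Suppose that $C$ is good, and that all walls between $A$ and $wA$ are crossed in $C$-positive directions. The ray eventually crosses each of these finitely many walls, so $w\in Z$ by (i). In particular $Z$ contains the alcoves on every ray with direction in $C$. It is therefore enough to show that a chamber $C'=s_\alpha C$ adjacent to a good chamber $C$ is good.

Take a ray from a fixed point of $A$ whose direction lies in $C'$, very near an interior point of the common face of $C$ and $C'$. While the ray stays in the $\alpha$-strip of $A$, it crosses walls only in directions positive for both chambers. The alcoves met during this time are therefore in $Z$.

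If the direction is near enough to the face, this time is so long that all later alcoves on the ray are far in $C'$. They lie in $Z$ by (ii). Hence $C'$ is good, and (a) is proved.

**1.7.** We now prove the uniqueness theorem.

(a) *Two thin crystals $B,B'$ of the same weight $\lambda$ are isomorphic, by a unique isomorphism.*

Let $b\in B$ and $b'\in B'$, and suppose that $\mu_b=\mu_{b'}$ along one ray. Let $Z$ be the set of $w$ such that $\mu_b(v)=\mu_{b'}(v)$ for all $v\le w$. By 1.4(b) and 1.5(a), $Z$ satisfies the conditions of 1.6 for large $N$. Hence $\mu_b=\mu_{b'}$ on $W$.

Write $b\sim b'$ if $\mu_b=\mu_{b'}$. The elements $u,u'$ of weight $\lambda$ satisfy $u\sim u'$. Indeed both functions equal $\lambda$ along a ray with dominant direction, by 1.4(a) and 1.3(i).

Suppose that $b\sim b'$. The values at $1$ and $s_i$ show that $b,b'$ have the same weight and the same $\varphi_i$, hence the same $\varepsilon_i$. If $f_ib\ne0$, then by 1.4(c) the functions attached to $f_ib$ and $f_ib'$ agree along a ray with $i_1=i$. Thus $f_ib\sim f_ib'$. The same argument applies to $e_i$.

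By connectedness and 1.5(c), the relation $\sim$ is the graph of an isomorphism. Any isomorphism carries $u$ to $u'$, so it is unique. This proves (a).

Taking $B=B'$ in the first step, and using 1.5, we also obtain a parametrization.

(b) *For each ray, the coordinates along it embed $B$ in the set of finitely supported sequences in $\mathbf N$. The operator $f_{i_1}$ lowers the first coordinate by $1$ and leaves the others unchanged.*

**1.8.** A thin crystal is simple in the sense of [AK]. Indeed, if $b$ is extremal, then all the weights $\mathrm{wt}(b_w)$ lie in one $W$-orbit, and this orbit is $W\lambda$ by 1.5(b). By [AK], a tensor product of simple crystals is simple and connected.

(a) *Let $J\subset I_0$, and for $j\in J$ let $B^j$ be thin of weight $m_j\varpi_j$. Then $\bigotimes_{j\in J}B^j$ is thin of weight $\lambda=\sum m_j\varpi_j$. Moreover, if $J'\subset I_0$ consists of pairwise nonadjacent nodes, then each weight in $\lambda-\sum_{i\in J'}\mathbf N\alpha_i$ has multiplicity at most $1$.*

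Only the last assertion needs proof. The $j$-th factor of an element of such a weight has weight $m_j\varpi_j-\sum_{i\in J'}k_i\alpha_i$ with $k_i\ge0$. For $i\in J'$, $i\ne j$, the reflection $s_i$ changes the sign of $k_i$. Hence $k_i=0$ by 1.3(i). The total weight therefore determines the weight of each factor, and 1.3(ii) applies.

## 2. Folding and "Frobenius" maps

**2.1.** Let $\hat{\mathfrak g}$ be simply laced. Let $\sigma\ne1$ be an automorphism of its diagram which fixes $0$ and has no two adjacent nodes in one orbit. Let $\mathfrak g$ be the algebra whose nodes are the orbits, with
$$a_{\eta\eta'}=\sum_{j\in\eta'}\hat a_{ij}\qquad(i\in\eta).$$
The pairs $(\hat{\mathfrak g},\mathfrak g)$ are
$$(A_{2n-1}^{(1)},D_{n+1}^{(2)}),\quad (D_{n+1}^{(1)},A_{2n-1}^{(2)}),\quad (E_6^{(1)},E_6^{(2)}),\quad (D_4^{(1)},D_4^{(3)}).$$
We have $X=\hat X^\sigma$, with $\alpha_\eta=\sum_{j\in\eta}\hat\alpha_j$ and $\varpi_\eta=\sum_{j\in\eta}\hat\varpi_j$. We have $W=\hat W^\sigma$, with $s_\eta=\prod_{j\in\eta}s_j$, and reduced words in $W$ give reduced words in $\hat W$. Set $e_\eta=\prod_{j\in\eta}e_j$ and $f_\eta=\prod_{j\in\eta}f_j$.

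We use the following theorem in finite type ([L1, 14.4.9], [L2, 1.12]; see also [Ka]).

(a) *If $\sigma\nu=\nu$, then $B(\nu)^\sigma$, with the operators $e_\eta,f_\eta$, is the crystal of highest weight $\nu$ for the folded Cartan matrix.*

Let $r\ne\{0\}$ be an orbit. For $j\in r$ let $\hat B^j$ be a thin $\hat{\mathfrak g}$-crystal of weight $s\hat\varpi_j$, and let $\hat B=\bigotimes_{j\in r}\hat B^j$. By 1.8(a), $\hat B$ is thin of the $\sigma$-invariant weight $s\varpi_r$. Relabelling its arrows by $\sigma$ gives another such crystal. So by 1.7(a) there is a unique permutation $\sigma$ of $\hat B$ with $\sigma e_j=e_{\sigma(j)}\sigma$ for all $j$. It fixes $u$. We show:

(b) *The fixed point set $\hat B^\sigma$ is a thin $\mathfrak g$-crystal of weight $s\varpi_r$.*

Let $J$ be a proper $\sigma$-stable set of nodes. A $J$-component of $\hat B$ containing a fixed point is $\sigma$-stable, and (a) applies to it. Thus $\hat B^\sigma$ is regular. Condition 1.3(i) is clear, and 1.3(ii) follows from the last assertion of 1.8(a).

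For $b\in\hat B^\sigma$ and $w\in W$, the element $b_w$ is the same whether computed in $\hat B$ or in $\hat B^\sigma$. Take for $w$ the translation by a large $\sigma$-invariant regular dominant element of the root lattice of $\hat{\mathfrak g}$. Then $w\in W$, and $b_w=u$ by 1.5(b). Hence $\hat B^\sigma$ is connected. This proves (b).

**2.2.** Let $(a_{ij})$ and $(a'_{ij})$ be Cartan matrices with the same nodes. Let $\gamma_i$ be positive integers such that
$$\gamma_ia_{ij}=a'_{ij}\gamma_j .$$
The two Weyl groups coincide. Define a map $\gamma$ on weights by $\langle\gamma\nu,h'_i\rangle=\gamma_i\langle\nu,h_i\rangle$. It is injective and $W$-equivariant, and $\gamma\alpha_i=\gamma_i\alpha'_i$. In finite type we have the following theorem [Ka].

(a) *There is an injection $B(\nu)\to B'(\gamma\nu)$ which preserves highest elements, transforms $e_i,f_i$ into $e_i^{\gamma_i},f_i^{\gamma_i}$, and multiplies $\varepsilon_i,\varphi_i$ by $\gamma_i$.*

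This injection multiplies the coordinate $c_k$ of 1.2 by $\gamma_{i_k}$. From 1.2(a) we deduce:

(b) *The transition maps for $(a'_{ij})$ preserve the condition that $\gamma_{i_k}$ divides $c_k$ for all $k$.*

When all $\gamma_i$ are equal, this multiplication of coordinates is the "Frobenius" endomorphism of [L2, 2.4].

**2.3.** Now let the matrices in 2.2 belong to affine algebras $\mathfrak g,\mathfrak g'$ as in 1.1. Let $\lambda\in X$ be dominant, and let $B'$ be a thin $\mathfrak g'$-crystal of weight $\gamma\lambda$. The set $Y=\gamma(\lambda+Q)$ is $W$-stable. We define
$$B'^\gamma=\{b\in B';\ \mu_b(w)\in Y\text{ for all }w\in W\}.$$
We show:

(a) *The set $B'^\gamma$ contains $u$. On it, $\varepsilon_i$ and $\varphi_i$ are divisible by $\gamma_i$. With the operators $e_i^{\gamma_i},f_i^{\gamma_i}$ and the weight function $\gamma^{-1}\mathrm{wt}$, it is a thin $\mathfrak g$-crystal of weight $\lambda$.*

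Roots are primitive vectors of $Q$. Hence $c\,w\alpha'_i\in\gamma Q$ if and only if $\gamma_i$ divides $c$. So $\mu_b$ takes values in $Y$ along a reduced word if and only if $\mathrm{wt}(b)\in Y$ and each coordinate $c_k$ is divisible by $\gamma_{i_k}$. By 2.2(b), this condition is preserved by braid moves.

Suppose that it holds along one ray. Let $Z$ be the set of $w$ such that $\mu_b(v)\in Y$ for all $v\le w$. Since $W\gamma\lambda\subset Y$, we see from 1.5(a) that $Z$ satisfies the conditions of 1.6. Hence $b\in B'^\gamma$.

A ray with dominant direction now shows that $u\in B'^\gamma$. A ray with $i_1=i$, together with 1.4(c), shows that $B'^\gamma\cup\{0\}$ is stable under $e_i^{\gamma_i}$ and $f_i^{\gamma_i}$.

For $b\in B'^\gamma$, both $\varphi_i(b)$ and $\langle\mathrm{wt}(b),h'_i\rangle$ are divisible by $\gamma_i$. Hence so is $\varepsilon_i(b)$. It follows that every $b_w$ lies in $B'^\gamma$ and is obtained from $b$ by the operators $e_i^{\gamma_i}$. Taking $w$ as in 1.5(b), we see that $B'^\gamma$ is connected.

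Next let $J$ be a proper subset of $I$, and take for $w$ the longest element of type $J$. We see that if a $J$-component of $B'$ meets $B'^\gamma$, the intersection is generated from the highest element of that component by the $f_i^{\gamma_i}$ $(i\in J)$. The intersection is thus the image of the injection 2.2(a). Hence $B'^\gamma$ is regular. Conditions 1.3(i) and 1.3(ii) are inherited from $B'$. This proves (a).

## 3. The virtual crystal conjecture

**3.1.** To apply these results we must know that KR crystals are thin. The main point is connectedness.

Let $d_i$ be the coprime positive integers with $d_ia_{ij}=d_ja_{ji}$. Let $U'_q(\mathfrak g)$ be the quantum affine algebra over $\mathbf Q(q)$, with $q_i=q^{d_i}$ and generators $\mathsf e_i,\mathsf f_i,t_i$. Apart from the normalization of $q$, we follow [NSc, §2]. For a module $M$, let $M_z$ be obtained by replacing $\mathsf e_0,\mathsf f_0$ by $z\mathsf e_0,z^{-1}\mathsf f_0$.

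A pairing of two modules is *admissible* if distinct weight spaces are orthogonal and the adjoints of $\mathsf e_i,\mathsf f_i$ are $q_i^{-1}t_i^{-1}\mathsf f_i,\ q_i^{-1}t_i\mathsf e_i$. A tensor product of admissible pairings is admissible. An admissible form on $M$ pairs $M_z$ admissibly with $M_{z^{-1}}$.

Let $M=W^{r,s}$ be the KR module $(r\in I_0,\ s\ge1)$, and let $\lambda=s\varpi_r$. Let $\mathcal A$ be the ring of fractions $f/g$ with $f\in\mathbf Z[q,q^{-1}]$ and $g\in1+q\mathbf Z[q]$. We use the following known facts.

(a) *$M$ is absolutely simple, and its character satisfies 1.3(i) and 1.3(ii).* We denote by $u$ its generator of weight $\lambda$.

(b) *$M$ has a nondegenerate symmetric admissible form with $(u,u)=1$. This form takes values in $\mathcal A$ on the $\mathcal A$-module $M_{\mathcal A}$ generated from $u$ by the $\mathsf e_i,\mathsf f_i$.*

(c) *$M_z\otimes M$ is absolutely simple if $z=1$, if $z=q$, or if $z$ is not of the form $\zeta q^k$ with $\zeta$ a root of unity and $k\in\mathbf Z$.*

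(d) *In types $F_4^{(1)}$ and $E_6^{(2)}$, the module $W^{4,s}_q\otimes W^{4,s}_{q^{-1}}$ has a composition factor $W^{3,s}_z$, for some $z$ algebraic over $\mathbf Q(q)$.*

For (a) and (b) see [KMN2], [OS], [NSc, §2]. Condition 1.3(ii) holds because $\bigoplus_kM_{\lambda-k\alpha_r}$ is an evaluation module for the quantum affine $\mathfrak{sl}_2$ at the node $r$. Fact (c) is a standard consequence of the description of the $q$-characters of KR modules in [Nak], [H1], [H2]: in these cases the product has only one dominant monomial. Fact (d) is the $T$-system at the node $4$ [H1], [H2].

Let $\check R(z):M_z\otimes M\to M\otimes M_z$ be the intertwiner fixing $u\otimes u$. It is rational in $z$, and it is regular and invertible wherever $M_z\otimes M$ is simple. By (c), $\check R(1)=1$.

We order $\mathbf Q(q)$ so that $q$ is a positive infinitesimal. We call $M$ *polarized* if the form in (b) is positive definite. The constructions of KR crystals in [KMN2], [OS], [Nao], [BS], [NSc] all use the criterion of [KMN2]. This shows that $M$ is polarized, and it gives a crystal pseudobase (a crystal base up to signs) consisting of the residues of norm $1$ of vectors in $M_{\mathcal A}$. These papers cover all cases except some nodes of $E_7^{(1)},E_8^{(1)}$ and the node $3$ of $F_4^{(1)},E_6^{(2)}$.

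**3.2.** Let $K$ be the real closed field of real Puiseux series in $q$. Let $\mathcal O$ be the valuation ring of $K[\sqrt{-1}]$; its residue field is $\mathbf C$. A module over $K[\sqrt{-1}]$ is *unitary* if it has a positive definite admissible Hermitian form. Polarized modules become unitary after extension of scalars. Tensor products of unitary modules are unitary, and so are their twists by any $z$ with $z\bar z=1$.

In a unitary module, the lattice $L=\{v;\ (v,v)\in\mathcal O\}$ is the $\mathcal O$-span of any orthonormal basis. Its reduction $\bar L$ is a Hermitian space over $\mathbf C$.

Fix $i$. The module is an orthogonal sum of simple modules for $\mathsf e_i,\mathsf f_i$. In each summand, with highest vector $v$, the nonzero vectors $\mathsf f_i^{(k)}v$ have square norm in $(1+q\mathbf Z[q])(v,v)$. Hence the Kashiwara operators $e_i,f_i$ preserve $L$, and $\bar L$ has an orthonormal basis made of $i$-strings. In particular $e_i,f_i$ are mutually adjoint on $\bar L$ and do not increase norms. The tensor product rule applies to these bases.

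**3.3.** Let $M=W^{r,s}$ be polarized. Let $\mathcal B\subset\bar L$ be the set of nonzero vectors obtained from $\pm u$ by the Kashiwara operators.

These operators preserve $M_{\mathcal A}$, since nonzero quantum integers are units in $\mathcal A$. Thus, as in [KMN2], the elements of $\mathcal B$ have integer scalar products. Their norms are at most $1$. So they are unit vectors, and any two are orthogonal or equal up to sign. We show:

(a) *$\mathcal B$ spans $\bar L$.*

Write $\check R(z)=P(z)/d(z)$, where $P$ is a polynomial and $d$ is the least common denominator. Normalize $d$ to be a product of factors $z-a$ with $a\in\mathcal O$ and factors $1-z/a$ with $a\notin\mathcal O$. By 3.1(c), each $a$ has the form $\zeta q^k$ and differs from $1$. Hence $d(1)$ is a unit of $\mathcal O$.

Let $z\in\mathbf C$ have modulus $1$ and not be a root of unity. Then $\check R(z)$ is an isomorphism of simple unitary modules which fixes a unit vector, so it is an isometry. By interpolation, all coefficients of $P$ preserve $L\otimes L$. The reduction $\bar P(z)$ intertwines the Kashiwara operators of $M_z\otimes M$ and $M\otimes M_z$ for $|z|=1$. Moreover $\bar P(1)$ is a nonzero scalar.

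Suppose that the orthogonal complement $\bar L'$ of $\mathcal B$ is nonzero. It is stable under the Kashiwara operators, so its set of weights is $W$-stable. Choose a dominant weight $\nu$ of $\bar L'$ of maximal length. Since $M_\lambda$ is spanned by $u$, we have $\nu\ne\lambda$.

For $w\in W$ and $i\in I$, the integers $k=\langle w\lambda,h_i\rangle$ and $k'=\langle w\nu,h_i\rangle$ cannot have opposite signs. Suppose that both are $\ge0$. By maximality of lengths, $e_i$ kills $\bar L_{w\lambda}$ and $\bar L'_{w\nu}$. So on their tensor product we have $f_i^{k+k'}=f_i^k\otimes f_i^{k'}$, and this is an isomorphism onto $\bar L_{s_iw\lambda}\otimes\bar L'_{s_iw\nu}$. If both are $\le0$, the same holds for $e_i^{-k-k'}$.

Compose these operators along a word for a translation $t\in W$. We obtain a monomial $T$ in the Kashiwara operators which maps $F=u\otimes\bar L'_\nu$ onto itself. Its adjoint is the reverse monomial, which also preserves $F$. Hence $T$ commutes with the orthogonal projection $\pi$ onto $F$. This holds in $M_z\otimes M$ and in $M\otimes M_z$, for $|z|=1$.

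Let $T_1$ be the restriction of $T$ to $F$ when $z=1$. Define a linear form $p$ on $X$ by the equation $t\xi=\xi+p(\xi)\delta$ for affine weights of level zero. The number of operators $e_0$ minus the number of operators $f_0$ acting on the first factor is $p(\lambda)$. For the second factor it is $p(\nu)$. Thus the polynomial $G(z)=\pi\bar P(z)|_F$ satisfies
$$z^{p(\lambda)}G(z)T_1=z^{p(\nu)}T_1G(z)\qquad(|z|=1).$$
Since $\det G(1)\ne0$, taking determinants gives $p(\lambda)=p(\nu)$. As $t$ varies, the forms $p$ separate the points of $X$. Hence $\lambda=\nu$, a contradiction. This proves (a).

It follows that $\mathcal B$ is a crystal pseudobase. It is defined over $\mathbf Q(q)$, and it coincides with the one described in 3.1 wherever that has been constructed. The KR crystal $B^{r,s}=\mathcal B/\pm1$ is regular, and it is connected by construction. Using 3.1(a) we obtain:

(b) *If $W^{r,s}$ is polarized, then $B^{r,s}$ is thin of weight $s\varpi_r$.*

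**3.4.** Two families which occur in the conjecture are not covered by the papers cited in 3.1. We show:

(a) *In types $F_4^{(1)}$ and $E_6^{(2)}$, the module $W^{3,s}$ is polarized.*

We use the argument familiar from ends of complementary series (compare [T]). Let $M=W^{4,s}$, which is polarized. For $x\in K$ with $q<x\le1$, the module $M_x\otimes M_{x^{-1}}$ is absolutely simple by 3.1(c). It carries the nondegenerate admissible form
$$\langle v,v'\rangle_x=(v,\check R(x^2)v').$$
This form is symmetric, since its transpose is admissible and has the same value at $u\otimes u$. It is positive definite at $x=1$. As $K$ is real closed, it is positive definite throughout the interval.

Diagonalize the form over the local ring of rational functions of $x$ regular at $x=q$. Each diagonal entry is $(x-q)^kg(x)$ with $k\in\mathbf Z$ and $g(q)>0$. Hence the forms induced on the layers of the Jantzen filtration of $M_q\otimes M_{q^{-1}}$ are positive definite. So every composition factor of this module is unitary.

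By 3.1(d), some $W^{3,s}_z$ is unitary. It is then isomorphic to its Hermitian dual $W^{3,s}_{1/\bar z}$. Comparing Drinfeld polynomials, we find that $z\bar z$ is a root of unity, hence equals $1$. Therefore $W^{3,s}$ is unitary. Since its admissible form is unique up to a scalar, (a) follows.

**3.5.** All KR modules are now known to be polarized, except possibly at some nodes of $E_7^{(1)}$ and $E_8^{(1)}$. These two types do not occur in the conjecture. For them, (a) and (c) below are asserted when the modules involved are polarized.

(a) *Any regular crystal with the character of $W^{r,s}$ is isomorphic to $B^{r,s}$.*

Indeed, the component containing the element of weight $s\varpi_r$ is thin. It is isomorphic to $B^{r,s}$ by 3.3(b) and 1.7(a). By counting, it is the whole crystal.

Now let $\mathfrak g$ be nonsimplylaced. If it is twisted, set $\mathfrak g'=\mathfrak g$ and $\gamma_i=1$. If it is untwisted, let $\mathfrak g'$ have the transposed Cartan matrix, and set $\gamma_i=d_i$. In either case the condition of 2.2 holds, and $\mathfrak g'$ comes from a pair $(\hat{\mathfrak g},\sigma)$ as in 2.1. We regard the nodes of $\mathfrak g$ as $\sigma$-orbits. These are the foldings and scaling factors of [OSS2]:

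| $\mathfrak g$ | $\hat{\mathfrak g}$ |
|---|---|
| $C_n^{(1)},\ D_{n+1}^{(2)}$ | $A_{2n-1}^{(1)}$ |
| $B_n^{(1)},\ A_{2n-1}^{(2)}$ | $D_{n+1}^{(1)}$ |
| $F_4^{(1)},\ E_6^{(2)}$ | $E_6^{(1)}$ |
| $G_2^{(1)},\ D_4^{(3)}$ | $D_4^{(1)}$ |

For $r\in I_0$ and $s\ge1$, let $\hat B=\bigotimes_{j\in r}\hat B^{j,\gamma_rs}$, a tensor product of KR crystals of $\hat{\mathfrak g}$. Our main result is the following.

(b) *There is a unique injection $\Psi:B^{r,s}\to\hat B$ such that $\Psi(u)=u$ and, for all $i\in I$,*
$$\Psi e_i=\Bigl(\prod_{j\in i}e_j^{\gamma_i}\Bigr)\Psi,\qquad \Psi f_i=\Bigl(\prod_{j\in i}f_j^{\gamma_i}\Bigr)\Psi .$$
*It satisfies $\varepsilon_j\Psi=\gamma_i\varepsilon_i$ and $\varphi_j\Psi=\gamma_i\varphi_i$ for $j\in i$. Its image is $(\hat B^\sigma)^\gamma$. For twisted $\mathfrak g$ this is the whole fixed point set $\hat B^\sigma$.*

By 3.3(b) and 2.1(b), $\hat B^\sigma$ is a thin $\mathfrak g'$-crystal of weight $\gamma(s\varpi_r)$. By 2.3(a), $(\hat B^\sigma)^\gamma$ is a thin $\mathfrak g$-crystal of weight $s\varpi_r$, with the stated operators and string lengths. By 3.3(b) and 3.4(a), $B^{r,s}$ is thin of the same weight. Now 1.7(a) gives $\Psi$. It is unique because $B^{r,s}$ is connected. This proves (b).

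In the language of [OSS2], the virtual crystal is aligned, is simple (by 1.8), and is isomorphic to $B^{r,s}$. The last sentence of (b) is the identification proposed in [NSa] for these twisted types.

Applying 2.3(a) with $\mathfrak g'=\mathfrak g$ and all $\gamma_i=m$, and then 1.7(a), we obtain for any $\mathfrak g$ as in 1.1:

(c) *For $m\ge1$ there is a unique injection $B^{r,s}\to B^{r,ms}$ which carries $u$ to $u$ and transforms $e_i,f_i$ into $e_i^m,f_i^m$. It multiplies $\mathrm{wt},\varepsilon_i,\varphi_i$ and all coordinates by $m$. Its image consists of the elements whose coordinates along any one chosen ray are divisible by $m$.*

The description of the image follows from the proof of 2.3(a), since $\mu_b$ is eventually equal to $(ms\varpi_r)_C$ along a ray with direction in $C$.

**3.6.** We return to 3.5(b) and consider energy functions. Let $B_1,B_2$ be KR crystals of $\mathfrak g$, embedded in $\hat B_1,\hat B_2$. By the formulas for $\varepsilon_j\Psi$ and $\varphi_j\Psi$, the whole product $\prod_{j\in i}e_j^{\gamma_i}$ acts on the same factor of $\Psi b_1\otimes\Psi b_2$ as $e_i$ does on $b_1\otimes b_2$. So $\Psi\otimes\Psi$ also intertwines the operators.

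The combinatorial $R$-matrix is the isomorphism $B_1\otimes B_2\to B_2\otimes B_1$. The local energy $H$ vanishes at $u\otimes u$ and is unchanged by $e_i$ for $i\ne0$. Under $e_0$ it changes by $1$ if $e_0$ acts on the right factor both before and after the $R$-matrix, by $-1$ if it acts on the left factor both times, and by $0$ otherwise. Since $B_1\otimes B_2$ is connected, we get:

(a) *The map $\Psi\otimes\Psi$ intertwines the combinatorial $R$-matrices, and $\hat H(\Psi\otimes\Psi)=\gamma_0H$.*

Finally, let $\ell$ be the least level of $\varepsilon(b)=\sum\varepsilon_i(b)\Lambda_i$ on $B=B^{r,s}$. The definition of the intrinsic energy in [HKOTT] presupposes a unique element $b^\natural$ with $\varphi(b^\natural)=\ell\Lambda_0$. It sets
$$D(b)=H(b^\natural\otimes b)-H(b^\natural\otimes u).$$
We show:

(b) *Whenever $D$ on $B$ and $\hat D$ on $\hat B$ are defined in this way, $\hat D\Psi=\gamma_0D$.*

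Consider the moves $b\mapsto e_ib$, where either $i\ne0$, or $i=0$ and $\varepsilon_0(b)>\ell$. A move with $i\ne0$ preserves $D$, and a move with $i=0$ increases it by $1$. The same holds for $\hat D$, with a level $\hat\ell\le\gamma_0\ell$. Hence $\hat D\Psi-\gamma_0D$ is unchanged by these moves.

Since $D$ and the weights are bounded, every sequence of moves stops. It stops at an element with $\varepsilon=\ell\Lambda_0$.

There is only one such element. Indeed $-1$ lies in the Weyl group of $\Delta$, so reversing the arrows of $B$ gives a regular crystal with the same character. By 3.5(a) this crystal is isomorphic to $B$, and the isomorphism exchanges $\varepsilon$ and $\varphi$.

Thus $\hat D\Psi-\gamma_0D$ is constant. It vanishes at $u$, and (b) follows.

## References

[AK] T. Akasaka and M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997), 839–867.

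[BKT] P. Baumann, J. Kamnitzer and P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014), 113–205.

[BZ] A. Berenstein and A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001), 77–128.

[BS] R. Biswal and T. Scrimshaw, *Existence of Kirillov–Reshetikhin crystals for multiplicity free nodes*, arXiv:1902.00769.

[FOS] G. Fourier, M. Okado and A. Schilling, *Kirillov–Reshetikhin crystals for nonexceptional types*, arXiv:0810.5067.

[HKOTT] G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi, *Paths, crystals and fermionic formulae*, MathPhys Odyssey 2001, Birkhäuser, 2002, 205–272.

[H1] D. Hernandez, *The Kirillov–Reshetikhin conjecture and solutions of T-systems*, J. Reine Angew. Math. 596 (2006), 63–87.

[H2] D. Hernandez, *Kirillov–Reshetikhin conjecture: the general case*, arXiv:0704.2838.

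[JS] I.-S. Jang and T. Scrimshaw, *Special Kirillov–Reshetikhin crystals*, arXiv:2608.27949.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[Kam] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010), 245–294.

[KMN1] S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, *Affine crystals and vertex models*, Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 449–484.

[KMN2] The same authors, *Perfect crystals of quantum affine Lie algebras*, Duke Math. J. 68 (1992), 499–607.

[Ka] M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. 194 (1996), 177–186.

[L1] G. Lusztig, *Introduction to quantum groups*, Progr. in Math. 110, Birkhäuser, 1993.

[L2] G. Lusztig, *Piecewise linear parametrization of canonical bases*, arXiv:0807.2824.

[M] S. Morier-Genoud, *Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties*, Trans. Amer. Math. Soc. 360 (2008), 215–235.

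[NSa] S. Naito and D. Sagaki, *Construction of perfect crystals conjecturally corresponding to Kirillov–Reshetikhin modules over twisted quantum affine algebras*, Comm. Math. Phys. 263 (2006), 749–787.

[Nak] H. Nakajima, *t-analogs of q-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory 7 (2003), 259–274.

[Nao] K. Naoi, *Existence of Kirillov–Reshetikhin crystals of type $G_2^{(1)}$ and $D_4^{(3)}$*, arXiv:1710.11321.

[NSc] K. Naoi and T. Scrimshaw, *Existence of Kirillov–Reshetikhin crystals for near adjoint nodes in exceptional types*, arXiv:1903.11681.

[O] M. Okado, *Simplicity and similarity of Kirillov–Reshetikhin crystals*, arXiv:1212.0353.

[OS] M. Okado and A. Schilling, *Existence of Kirillov–Reshetikhin crystals for nonexceptional types*, Represent. Theory 12 (2008), 186–207.

[OSSc] M. Okado, A. Schilling and T. Scrimshaw, *Rigged configuration bijection and proof of the X=M conjecture for nonexceptional affine types*, arXiv:1707.04876.

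[OSS1] M. Okado, A. Schilling and M. Shimozono, *Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$*, Represent. Theory 7 (2003), 101–163.

[OSS2] M. Okado, A. Schilling and M. Shimozono, *Virtual crystals and Kleber's algorithm*, Comm. Math. Phys. 238 (2003), 187–209.

[PS] J. Pan and T. Scrimshaw, *Virtualization map for the Littelmann path model*, arXiv:1509.08103.

[St] J. Stembridge, *A local characterization of simply-laced crystals*, Trans. Amer. Math. Soc. 355 (2003), 4807–4823.

[T] M. Tadić, *Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)*, Ann. Sci. École Norm. Sup. 19 (1986), 335–382.
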